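\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\begin{center}
{\Large On the existence of integral preserving discretizations\\[2pt] of Darboux integrable systems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent {\bf Abstract} {\it It has been conjectured that every Darboux integrable hyperbolic system has a Darboux integrable semi-discrete counterpart with the same integrals. For systems with $N$ components, $y$-integrals of order $m$ and $x$-integrals of order $l$, we prove that a discretization preserving the $y$-integrals is guaranteed to exist exactly when $N=1$, $m=1$ or $l\le 2$. In every other case we give an autonomous counterexample. We also find all integral preserving discretizations of the exponential systems associated with Cartan matrices of arbitrary rank.}

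\noindent {\bf Keywords:} Darboux integrability, discretization, characteristic integrals, Euler--Poisson--Darboux equation, Cartan matrix.

\section{Introduction}

Habibullin, Zheltukhina and Sakieva \cite{HZhS} proposed to discretize a Darboux integrable equation by searching for a differential-difference equation that shares its integrals in one direction. The method was first applied to the scalar equations of Goursat and Laine \cite{HZhS}--\cite{Laine}. Zheltukhin and Zheltukhina \cite{ZhZh} extended it to systems, treating one of the Kostrigina--Zhiber systems \cite{KoZh} and the exponential systems of rank two. The remaining Kostrigina--Zhiber systems were discretized in \cite{ZhZh2}. Later Smirnov \cite{Sm} proved that the semi-discrete exponential systems of \cite{HZhY} keep the integrals of the continuous ones and are Darboux integrable for all simple Lie algebras.

These results support a conjecture stated in \cite{ZhZh, ZhZh2}: the method should produce a Darboux integrable semi-discrete system from any Darboux integrable continuous one. In this paper we settle the conjecture. We also extend the rank two classification of \cite{ZhZh} to every rank. We begin with the definitions and the statements.

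Consider a system
\begin{equation}\label{cont}
u_{xy}=F(x,y,u,u_x,u_y),\qquad u=(u^1,\dots,u^N).
\end{equation}
Let $u_{[k]}=\partial_x^ku$, and let $D_x$, $D_y$ be the total derivatives by virtue of \eqref{cont}. A $y$-integral is a function annihilated by $D_y$. Such a function cannot contain $y$-derivatives of $u$. A \emph{complete set} of $y$-integrals of order $m$ is a vector $I(x,y,u,\dots,u_{[m]})$ of $N$ such functions with $\det(\partial I/\partial u_{[m]})\ne0$. Essentially independent integrals of different orders, in the sense of \cite{Sm}, are brought to this form by differentiation. The definitions for $x$-integrals are symmetric. The system is Darboux integrable if it has both complete sets. We say that it has \emph{type} $(N,m,l)$ if $m$ and $l$ are the least orders of complete sets of $y$- and $x$-integrals, respectively.

Consider also a semi-discrete system
\begin{equation}\label{semi}
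u_{1x}=f(x,n,u,u_1,u_x),\qquad u_k=u(x,n+k).
\end{equation}
An $n$-integral is a function of $x,n,u,u_x,\dots$ that is invariant under the shift of $n$ by virtue of \eqref{semi}. The system is Darboux integrable if it has a complete set of $n$-integrals and, for each $n$, a vector $K(x,u,u_1,\dots,u_k)$ of $N$ functions with $D_xK=0$ and $\det(\partial K/\partial u_k)\neq0$.

We call \eqref{semi} a \emph{discretization} of \eqref{cont} with nodes $y_n$ if $I(x,y_n,u,u_x,\dots)$ is an $n$-integral for every $y$-integral $I$. The nodes are allowed to coincide, and they play no role when the integrals do not contain $y$. As in \cite{ZhZh, ZhZh2}, a discretization may have further $n$-integrals.

All functions are complex analytic, and the existence statements are local. That is, we fix a small neighbourhood of a generic point of the jet space of \eqref{cont}. We work near a solution of \eqref{semi} whose jets $(x,y_n,u(x,n),u_x(x,n),\dots)$ lie in this neighbourhood for all the values of $n$ involved. Theorems \ref{th4} and \ref{th5} do not need this restriction.

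Our main result is the following.

\begin{theorem}\label{th1}
Let $N,m,l\ge1$. All Darboux integrable systems of type $(N,m,l)$ have a Darboux integrable discretization if and only if
$$
N=1,\qquad\mbox{or}\qquad m=1,\qquad\mbox{or}\qquad l\le2 .
$$
\end{theorem}

It is an immediate consequence of the next three theorems. In \cite{ZhZh, ZhZh2} the $x$-integrals were found separately for particular members of the families obtained. The first of the three shows that they always exist.

\begin{theorem}\label{th2}
Every discretization of a Darboux integrable system of type $(N,m,l)$ is Darboux integrable. Its $x$-integrals $K$ can be chosen with $k\le (l-1)N+1$.
\end{theorem}

\begin{theorem}\label{th3}
Let \eqref{cont} be Darboux integrable of type $(N,m,l)$.

\noindent (1) Suppose that $m=1$ or $l\le2$. Then for all small $\epsilon\ne0$ there is a discretization with nodes $y_n=y_0+n\epsilon$ of the form
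\begin{equation}\label{scheme}
\frac{u_{1x}-u_x}{\epsilon}=G\Big(x,y_n,u,u_x,\frac{u_1-u}{\epsilon},\epsilon\Big),
\end{equation}
where $G$ is analytic and $G|_{\epsilon=0}=F$. In particular, its continuum limit is \eqref{cont}. It has no $n$-integrals other than those inherited from \eqref{cont}.

\noindent (2) Suppose that $N=1$ and $l\ge2$. Then there is a function $w(x,y,u,u_x)$ with $w_{u_x}\ne0$ such that every $y$-integral is a function of $x,y,w,D_xw,\dots$ Hence
\begin{equation}\label{wchain}
w(x,y_0,u_1,u_{1x})=w(x,y_0,u,u_x)
\end{equation}
is a discretization with nodes $y_n=y_0$.
\end{theorem}

\begin{remark}
Part (1) covers the Goursat equations treated in \cite{HZhS, HZh} and all the systems of \cite{KoZh} by a single construction. When $l\le 2$, both the number of components and the order of the preserved integrals are arbitrary.
\end{remark}

\begin{theorem}\label{th4}
Let $N\ge2$, $m\ge2$ and $l\ge3$. The autonomous system
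\begin{equation}\label{counter}
\left\{
\begin{array}{l}
t_{xy}=0,\\[4pt]
v_{xy}=\dfrac{(l-1)\,t_yv_x+(m-1)\,t_xv_y}{t},\\[8pt]
w^j_{xy}=0,\qquad j=1,\dots,N-2,
\end{array}\right.
\end{equation}
is Darboux integrable of type $(N,m,l)$. It has the $y$-integrals
\begin{equation}\label{counterint}
t_x,\qquad t^{1-l}\Big(\frac1{t_x}D_x\Big)^mv,\qquad w^j_x .
\end{equation}
No system \eqref{semi} for $t,v,w^j$ admits the functions \eqref{counterint} as $n$-integrals.
\end{theorem}

\begin{remark}
In \cite{ZhZh2} the conjecture allows one to choose which variable to discretize. System \eqref{counter} is invariant under $x\leftrightarrow y$, $m\leftrightarrow l$, so for $m,l\ge3$ neither choice works. The simplest such example is $t_{xy}=0$, $tv_{xy}=2(t_xv_y+t_yv_x)$.
\end{remark}

\begin{remark}\label{remscalar}
The chain \eqref{wchain} is degenerate: it has the first order $n$-integral $w$, and we make no claim about its continuum limit. For scalar equations more is often required. In \cite{HZh} the nodes are $y_n=n\epsilon$, and in several statements the given integral must have minimal order for the chain. A non-existence statement concerning the non-autonomous Laine equations appears in \cite{Laine}. If distinct nodes are required, the alternative $N=1$ must be deleted from Theorem \ref{th1} and the rest remains valid. Indeed, for $m\ge 2$, $l\ge3$ the Euler--Poisson--Darboux equation
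\begin{equation}\label{epd}
(x+y)v_{xy}=(l-1)v_x+(m-1)v_y
\end{equation}
has type $(1,m,l)$ and has no discretization with $y_{n+1}\ne y_n$.
\end{remark}

We now turn to the exponential systems
\begin{equation}\label{toda}
u^i_{xy}=e^{\alpha_i(u)},\qquad \alpha_i(u)=\sum_{j=1}^Na_{ij}u^j,
\end{equation}
where $(a_{ij})$ is the Cartan matrix of a semisimple Lie algebra. Their polynomial $y$-integrals form a differential algebra with $N$ generators $W_1,\dots,W_N$, see \cite{ShY, Nie}. The result of \cite{Sm} concerns one postulated discretization. The problem of finding all of them was considered in \cite{ZhZh} for $N=2$. Put $q=u_1-u$.

\begin{theorem}\label{th5}
A system \eqref{semi} admits $W_1,\dots,W_N$ as $n$-integrals if and only if, for each $n$, it has the form
\begin{equation}\label{todalist}
\left\{
\begin{array}{ll}
u^i_{1x}=u^i_x+C_i\exp\Big(\alpha_i(u)+q^i+\sum\limits_{j\to i}a_{ij}q^j\Big), & i\in S,\\[10pt]
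u^i_{1x}=u^i_x, & i\notin S.
\end{array}\right.
\end{equation}
Here $S$ is any set of vertices of the Dynkin diagram, the edges joining vertices of $S$ are oriented arbitrarily, and the sum is over the oriented edges ending at $i$. The coefficients $C_i\not\equiv0$ are arbitrary functions of the variables $q^j$, $j\notin S$.
\end{theorem}

\begin{remark}
For a simple Lie algebra there are thus exactly $2^{N-1}$ autonomous families in which $S$ contains all vertices. Since the diagram is a tree, shifts $u^i(x,n)\mapsto u^i(x,n+s_i)$ turn any orientation into any other. Since $(a_{ij})$ is invertible, a translation of $u$ makes all $C_i=1$. Up to these changes, the system of \cite{HZhY} is therefore the only non-degenerate autonomous discretization of \eqref{toda}. For $B_2$ and $G_2$, Theorem 3 of \cite{ZhZh} lists one of the two orientations. In the notation of that paper the other one is
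$$
u_{1x}=u_x+Ae^{u+u_1-v},\qquad v_{1x}=v_x+Be^{-cu_1+v+v_1},\qquad c=2,3.
$$
\end{remark}

\section{Proof of Theorem \ref{th2}}

The following standard observation will be used several times.

\begin{lemma}\label{lem}
Let $\eta$ be a list of variables whose total $x$-derivatives depend only on $\eta$ and $u_x$. If a vector function $\phi(\eta,u_{[1]},\dots,u_{[s]})$ satisfies an equation $D_x\phi=R(\phi,\eta,u_x)$, then $\phi$ depends on $\eta$ only.
\end{lemma}

Indeed, if $s\ge1$, differentiation of the equation with respect to $u_{[s+1]}$ gives $\partial\phi/\partial u_{[s]}=0$, and we descend in $s$.

\subsection{Flows commuting with $D_x$}\label{flows}

The vector fields used here go back to Darboux and Vessiot; see \cite{AFV} for a modern treatment. Let $I$ and $J$ be complete sets of $y$- and $x$-integrals of orders $m$ and $l$. Minimality of the orders is not used in this section. Put $p=(u_y,\dots,\partial_y^{l-1}u)$, which is an empty list if $l=1$. Let $M_s$ be the space with coordinates $x,y,p,u,u_{[1]},\dots,u_{[s]}$. Note that $D_xp$ depends only on $x,y,p,u,u_x$.

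We use $J$ as a coordinate in place of $\partial_y^lu$. For a constant vector $c$ and a function $\phi$ on $M_s$ put
$$
Y_c\phi=(D_y\phi)\big|_{J=c}.
$$
This defines a vector field on every $M_s$, $s\ge0$. Since $D_xJ=0$ and $[D_x,D_y]=0$, we have $[D_x,Y_c]=0$. A function is annihilated by all $Y_c$ if and only if it is a $y$-integral.

Let $\mathcal L$ be the Lie algebra over $\mathbb C$ generated by the fields $Y_c$. The flow $\Gamma$ of any element of $\mathcal L$ preserves $x$ and all $y$-integrals, and shifts $y$ by a constant. It commutes with $D_x$, so
\begin{equation}\label{prolong}
u_{[k]}\circ\Gamma=D_x^k(u\circ\Gamma),
\end{equation}
where $u\circ\Gamma$ depends only on $x,y,p,u$.

Put $z=(x,y,u,\dots,u_{[m-1]})$. Near a generic point of $M_{m-1}$ the algebra $\mathcal L$ has constant rank. By the Frobenius theorem it spans the tangent spaces to the fibres of a submersion $\omega$. The components of $\omega$ are $y$-integrals, so $\omega=\omega(z)$.

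Choose $V_1,\dots,V_d\in\mathcal L$ whose projections to the $z$-space form a basis of $\ker d\omega$ at the base point. Let $\Gamma_\tau=\exp\sum\tau_aV_a$. For fixed $(z,p)$, the $z$-component of $\Gamma_\tau(z,p)$, as a function of $\tau$, is a local diffeomorphism onto the fibre of $\omega$ through $z$. Hence, if $z'$ is near $z$ and $\omega(z')=\omega(z)$, there is a unique small
$$
\tau=T(z,p,z')
$$
for which this component equals $z'$. The function $T$ is analytic. We write $u\circ\Gamma_\tau=U(x,y,p,u,\tau)$.

\subsection{Construction of the $x$-integrals}

Fix $n$ and take a solution $u(x),u_1(x),\dots,u_k(x)$ of the discretization. Let $p(x)$ be any solution of the ordinary differential system $p_x=D_xp$ with $y=y_n$ and this $u(x)$. Let $z_i(x)$ be the $(m-1)$-jet of $u_i$, taken with $y=y_{n+i}$. By the definition of a discretization, $\omega(z_i)=\omega(z_0)$. So the quantities $T_i=T(z_0,p,z_i)$ are defined.

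We claim that $T_i$ does not depend on $x$. Let $\tau$ be its value at a point $x_0$, and put $\tilde u(x)=U(x,y_n,p(x),u(x),\tau)$. By \eqref{prolong}, the jet of $\tilde u$ is the image under $\Gamma_\tau$ of the jet of $u$. Hence
$$
I(x,y_{n+i},\tilde u,\dots,\tilde u_{[m]})=I(x,y_n,u,\dots,u_{[m]}).
$$
This is an ordinary differential system for $\tilde u$, solvable for $\tilde u_{[m]}$. The function $u_i$ satisfies the same system with the same Cauchy data at $x_0$. So $\tilde u=u_i$, and therefore $T_i=\tau$ for all $x$.

Express the derivatives of $u_1,\dots,u_k$ by means of \eqref{semi}. Then $D_xT_i=0$ holds identically. By Lemma \ref{lem}, $T_i$ depends only on $x,p,u,u_1,\dots,u_i$. Moreover,
\begin{equation}\label{superpos}
u_i=U(x,y_n,p,u,T_i).
\end{equation}

We now bound the rank of the characteristic ring of \cite{HP}. For a constant vector $b$, let $X_b$ be the vector field $D_x|_{u_x=b}$ in the variables $x,u,u_1,\dots,u_k$. Let $\hat X_b$ be the same field with the variables $p$ included. Every element of the Lie algebra generated by the $\hat X_b$ annihilates all $T_i$. By \eqref{superpos}, its value at a point is determined by its components along $x,p,u$. So this algebra has rank at most $lN+1$.

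Since $\hat X_b$ projects to $X_b$, the same bound holds for the generic rank $r_k$ of the Lie algebra generated by the $X_b$. Thus
$$
N+1=r_0\le r_1\le r_2\le\dots\le lN+1,
$$
and $r_k=r_{k-1}$ for some $k\le(l-1)N+1$. For this $k$, at a generic point, the corresponding involutive distribution contains no nonzero combination of the vectors $\partial/\partial u_k^j$. Among its first integrals we can therefore choose $K=(K^1,\dots,K^N)$ with $\det(\partial K/\partial u_k)\ne0$. The equalities $X_bK=0$ for all $b$ mean that $D_xK=0$. A complete set of $n$-integrals is given by $I$, and the theorem is proved.

\section{Proof of Theorem \ref{th3}}

\subsection{Case $m=1$}

Define $G(x,y,u,u_x,\sigma,\epsilon)$ by
$$
\epsilon^{-1}\big(I(x,y+\epsilon,u+\epsilon\sigma,u_x+\epsilon G)-I(x,y,u,u_x)\big)=0 .
$$
At $\epsilon=0$ this reads $I_y+I_u\sigma+I_{u_x}G=0$, with the unique solution $G=F(x,y,u,u_x,\sigma)$. The implicit function theorem gives an analytic $G$, and \eqref{scheme} preserves $I$.

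In the coordinates $x,y,u,I,D_xI,\dots$ we have $D_y=\partial_y+u_y\partial_u$. So the $y$-integrals are exactly the functions of $x,I,D_xI,\dots$, and all of them are preserved. An $n$-integral satisfies $\Phi_{n+1}(x,u_1,I,\dots)=\Phi_n(x,u,I,\dots)$. Since $u$ and $u_1$ are independent, it is one of these functions.

\subsection{Case $l\le2$}

The idea is to join $u$ to $u_1$ by a solution of the second order system $J=c$. Replacing $J$ by $D_yJ$ if necessary, we assume that $J$ has order two, so $p=u_y$. Let $c$ be the value of $J$ at the base point. In the notation of Section \ref{flows}, put $Y=Y_c$ and $\Gamma_\epsilon=\exp(\epsilon Y)$. Since $Yu=p$,
$$
u\circ\Gamma_\epsilon=u+\epsilon\Psi(x,y,u,p,\epsilon),\qquad \Psi|_{\epsilon=0}=p .
$$
For small $\epsilon$ the equation $\Psi=\sigma$ has an analytic solution $p=P(x,y,u,\sigma,\epsilon)$. Define
$$
G(x,y,u,u_x,\sigma,\epsilon)=\big(\Psi_x+\Psi_uu_x+\Psi_p\,F(x,y,u,u_x,p)\big)\big|_{p=P}.
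$$
Clearly $G|_{\epsilon=0}=F$.

Let $u(x),u_1(x)$ satisfy \eqref{scheme}, and define $p(x)$ by $\Psi(x,y_n,u,p,\epsilon)=(u_1-u)/\epsilon$. Differentiating this equality and using \eqref{scheme}, we get $\Psi_p(p_x-F)=0$, so $p_x=F$. By \eqref{prolong}, the jet of $u_1$ at $y_{n+1}$ is then the image under $\Gamma_\epsilon$ of the jet of $u$ at $y_n$. Since $\Gamma_\epsilon$ preserves all $y$-integrals, \eqref{scheme} is a discretization.

For example, take $u_{xy}=e^u$ with $J=u_{yy}-u_y^2/2$ and $c=0$. Then $u_1=u-2\ln(1-\epsilon p/2)$, and we recover the known chain $u_{1x}=u_x+\epsilon e^{(u+u_1)/2}$.

It remains to exclude other $n$-integrals. We use $I,D_xI,\dots$ as coordinates in place of $u_{[m]},u_{[m+1]},\dots$ All the fields below annihilate them, so they are parameters and we may work on $M_{m-1}$. An $n$-integral satisfies $\Phi_n=\Phi_{n+k}\circ\Gamma_{k\epsilon}$ on the hypersurface $y=y_n$, and $\Phi_{n+k}$ does not depend on $p$. So $\Phi_n$ is annihilated by the fields $\Gamma_{k\epsilon}^*(\partial/\partial p^i)$, $k=0,1,\dots$ These fields also annihilate $y$ and $\omega$. Their $j$-th differences in $k$, divided by $\epsilon^j$, are analytic in $\epsilon$ and equal $(\mathrm{ad}\,Y)^j\partial/\partial p^i$ at $\epsilon=0$.

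Let $\mathcal L_0$ be the Lie algebra generated by these limits. Then $\mathbb CY+\mathcal L_0$ is the Lie algebra generated by $Y$ and the $\partial/\partial p^i$, and its first integrals are exactly the $y$-integrals. Hence, near a generic point, finitely many elements of $\mathcal L_0$ form a basis of the tangent spaces to the level sets of $(y,\omega)$. For small $\epsilon$ the same brackets of the difference quotients still form a basis. So $\Phi_n$ is a function of $\omega,I,D_xI,\dots$ Since these are $n$-integrals, this function does not depend on $n$.

\subsection{Case $N=1$}

Put $p=u_y$, so that $D_xp=F$. We consider vector fields $Z=\sum_{j\ge0}\zeta_j\,\partial/\partial u_{[j]}$ whose coefficients depend on $x,y,p,u,u_{[1]},\dots$, and we set
$$
\nabla Z=\sum_{j\ge0}(D_x\zeta_j-\zeta_{j+1})\frac{\partial}{\partial u_{[j]}},\qquad
Z_0=\sum_{j\ge0}D_x^j(p)\frac{\partial}{\partial u_{[j]}} .
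$$
Then $\nabla Z_0=0$, and every $y$-integral satisfies $I_y+Z_0I=0$.

Take a nonzero function $\lambda(x,y,u,p)$, let $\delta=\lambda\,\partial/\partial p$ act on the coefficients of vector fields, and put $Z_k=\delta^kZ_0$. For $k\ge1$ the field $Z_k$ annihilates all $y$-integrals. We have $[\delta,D_x]=\mu\delta$ with $\mu=F_p-D_x\ln\lambda$. Hence $\nabla\delta=\delta\nabla-\mu\delta$, and by induction
\begin{equation}\label{nablaZ}
\nabla Z_k=-\sum_{j=1}^k\binom kj(\delta^{j-1}\mu)\,Z_{k+1-j}.
\end{equation}

A field that annihilates $I,D_xI,\dots$ is determined by $\zeta_0,\dots,\zeta_{m-1}$. Also $Z_1\neq0$, because $Z_1u=\lambda$. So there is $s\ge1$, independent of $\lambda$, such that $Z_1,\dots,Z_s$ are linearly independent and
\begin{equation}\label{relation}
Z_{s+1}=c_1Z_1+\dots+c_sZ_s .
\end{equation}
Applying $\nabla$ to \eqref{relation} and using \eqref{nablaZ}, we express each $D_xc_k$ through $c_1,\dots,c_s$ and $x,y,p,u,u_x$. By Lemma \ref{lem}, the $c_k$ depend only on $x,y,u,p$.

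The product $\Omega=Z_1\wedge\dots\wedge Z_s$ satisfies $\delta\Omega=c_s\Omega$ and $\Omega=\lambda^{s(s+1)/2}\,\Omega|_{\lambda=1}$. By a quadrature in $p$ we can therefore choose $\lambda$ so that $c_s=0$. Apply $\nabla$ to \eqref{relation} again. The coefficient of $Z_s$ gives $\delta\mu=0$. Hence $\nabla Z_k=-k\mu Z_k$, and the other coefficients give
$$
D_xc_k=-(s+1-k)\mu c_k .
$$
There are two possibilities.

\noindent (I) All $c_k$ vanish. Then $Z=Z_s$ satisfies $\delta Z=0$ and $\nabla Z=-s\mu Z$.

\noindent (II) Some $c_k\ne0$. Replacing $\lambda$ by $\lambda c_k^{-1/(s+1-k)}$ makes $\mu=0$. For this new $\lambda$ all $\nabla Z_j$ vanish, so the new coefficients $c_j(x,y,u,p)$ are $x$-integrals. As $l\ge2$, they do not contain $p$, and hence depend only on $y$. Factor the polynomial $\xi^s-\sum c_j\xi^{j-1}$ as $(\xi-\rho)\chi(\xi)$, and put $Z=\chi(\delta)Z_1$. Then $Z\ne0$, $\delta Z=\rho Z$ and $\nabla Z=0$.

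In both cases $Z$ is a nonzero field that annihilates all $y$-integrals, and both $\delta Z$ and $\nabla Z$ are proportional to $Z$. If $\zeta_0$ were zero, the condition on $\nabla Z$ would force all $\zeta_j$ to vanish. So we may rescale $Z$ to get $\zeta_0=1$. The two conditions then become
$$
\delta Z=0,\qquad \zeta_{j+1}=(D_x+\zeta_1)\zeta_j .
$$
Thus $Z$ does not contain $p$, and $[Z,D_x]=\zeta_1Z$ on functions independent of $p$. By construction $\zeta_1$ contains no $u_{[j]}$ with $j\ge2$, so $\zeta_1=\zeta_1(x,y,u,u_x)$.

Let $w(x,y,u,u_x)$ be a solution of $w_u+\zeta_1w_{u_x}=0$ with $w_{u_x}\ne0$. Then $ZD_x^kw=0$ for all $k$. In the coordinates $x,y,u,w,D_xw,\dots$ we get $Z=\partial/\partial u$. So in these coordinates the $y$-integrals do not depend on $u$, as required.

\section{Proof of Theorem \ref{th4}}

\subsection{The type of the system}\label{type}

Put $\partial=t_x^{-1}D_x$ and $\bar\partial=t_y^{-1}D_y$. Since $t_{xy}=0$, these operators commute, and $\partial t=\bar\partial t=1$. The equation for $v$ takes the Euler--Poisson--Darboux form
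$$
t\,\partial\bar\partial v=(l-1)\,\partial v+(m-1)\,\bar\partial v .
$$
Applying $\partial^{m-1}$ we get $t\,\bar\partial\partial^mv=(l-1)\partial^mv$, that is, $D_y(t^{1-l}\partial^mv)=0$. So \eqref{counterint} are $y$-integrals. After differentiation of $t_x$ and $w^j_x$ they form a complete set of order $m$.

To see that $m$ is minimal, take a solution with $t=X(x)+Y(y)$. For any polynomial $\psi$ we may add to $v$ the classical solution
$$
\int_{Y(y_0)}^{Y(y)}(X+\eta)^{m-1}(Y-\eta)^{l-1}\psi(\eta)\,d\eta .
$$
Indeed, the integrand satisfies the equation and vanishes at $\eta=Y$. This addition is zero at $y=y_0$. At a nearby point $y=y_1$ it is an arbitrary polynomial in $X$ of degree less than $m$. A $y$-integral has the same value at $y_0$ and $y_1$, so one of order less than $m$ cannot contain $v$ or its derivatives. Hence there is no complete set of order less than $m$.

This argument used only $m,l\ge2$. By symmetry, the least order of a complete set of $x$-integrals is $l$.

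\subsection{Non-existence of a discretization}\label{nonex}

Suppose that a system \eqref{semi} admits the $n$-integrals \eqref{counterint}, and fix $n$. Then $t_{1x}=t_x$ and $w^j_{1x}=w^j_x$. In the domain of $f$ choose a point at which $t$, $t_1$, $t_x$ and $c=t_1-t$ are nonzero. Let $t,t_1,w^j,w^j_1$ be the linear functions of $x$ determined by this point.

Take $t$ as the independent variable, so that $\partial=d/dt$. The remaining equation has the form $\partial v_1=g(t,v,v_1,\partial v)$. All its solutions satisfy
$$
L_cv_1=L_0v,\qquad\mbox{where}\quad L_c=(t+c)^{1-l}\partial^m .
$$
Here the function $v$ and the initial value of $v_1$ can be varied freely. Linearizing at one solution, we obtain a function $a(t)$ and a differential operator $B$ such that
$$
(\partial-a)\xi_1=B\xi\qquad\mbox{implies}\qquad L_c\xi_1=L_0\xi .
$$

Divide with remainder: $L_c=Q(\partial-a)+r$, where $Q$ has order $m-1$ and $r$ is a function. Taking $\xi=0$ and $\xi_1\ne0$ gives $r=0$. Taking arbitrary $\xi$ then gives $L_0=QB$. Passing to formal adjoints, we find $\ker Q^*\subset\ker L_0^*\cap\ker L_c^*$. Therefore
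\begin{equation}\label{dim}
\dim(\ker L_0^*\cap\ker L_c^*)\ge m-1 .
\end{equation}

On the other hand, $L_c^*=(-\partial)^m\circ(t+c)^{1-l}$. Its kernel consists of the polynomials of degree at most $m+l-2$ that are divisible by $(t+c)^{l-1}$. Since $c\ne0$, the intersection in \eqref{dim} consists of those divisible by $t^{l-1}(t+c)^{l-1}$. Its dimension is $\max(m-l+1,0)$. For $m\ge2$ and $l\ge3$ this is less than $m-1$, a contradiction.

\subsection{Proof of Remark \ref{remscalar}}

For equation \eqref{epd}, Sections \ref{type} and \ref{nonex} apply without change, with $t=x+y$ in the first and $t=x+y_n$, $c=y_{n+1}-y_n$ in the second. The discretizations in Theorem \ref{th3}(1) have distinct nodes, and Theorem \ref{th4} does not involve the nodes. So the rest of Theorem \ref{th1} is unaffected.

\section{Proof of Theorem \ref{th5}}

Let $\mathcal G$ be a semisimple matrix group whose Lie algebra has generators $e_i^\pm,h_i$ with
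$$
[h_j,e_i^\pm]=\pm a_{ij}e_i^\pm,\qquad [e_i^+,e_j^-]=\delta_{ij}h_i,\qquad
(\mathrm{ad}\,e_i^\pm)^{1-a_{ji}}e_j^\pm=0\quad(i\ne j).
$$
Let $\mathcal N_\pm$ be the unipotent subgroups corresponding to the $e_i^\pm$. We identify $u$ with $\sum u^ih_i$ and put
$$
L[u]=D_x+\Lambda-u_x,\qquad \Lambda=\sum_ie_i^- .
$$

We use two known facts. First, $L[u]$ is conjugated to the Drinfeld--Sokolov canonical form by a unique $\mathcal N_+$-valued function, which is a differential polynomial in $u_x$ \cite{DS}. Second, the $N$ coefficients of the canonical form can be taken as $W_1,\dots,W_N$ \cite{Nie}. It follows that $W_1,\dots,W_N$ take the same values on $u$ and $u_1$ if and only if
\begin{equation}\label{gauge}
L[u_1]=g^{-1}L[u]\,g
\end{equation}
for some $\mathcal N_+$-valued $g$. In that case $g$ is a differential polynomial in $u_x$ and $u_{1x}$.

\subsection{Sufficiency}

For the system of \cite{HZhY} sufficiency is due to Smirnov \cite{Sm}. For all the systems \eqref{todalist} it follows from the well-known Riccati transformation of the operators $L[u]$. A direct computation gives
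$$
e^{-\phi e_i^+}L[\tilde u]\,e^{\phi e_i^+}=L[\tilde u]-\phi h_i+\big(D_x\phi-\alpha_i(\tilde u_x)\phi-\phi^2\big)e_i^+ .
$$

The Dynkin diagram has no cycles, so $S$ can be ordered in such a way that $j$ precedes $i$ whenever $j\to i$. Replace $u^i$ by $u_1^i$ one component at a time, in this order. Let $\tilde u$ be the vector obtained just before the step $i$. Then \eqref{todalist} says that $\phi=q^i_x$ equals $C_ie^{\alpha_i(\tilde u)+q^i}$. Since $D_xC_i=0$, we have $D_x\phi=\alpha_i(\tilde u_x)\phi+\phi^2$. So each step is a conjugation by an element of $\mathcal N_+$. Replacing the components outside $S$ does not change the operator. This proves \eqref{gauge}.

\subsection{Necessity}

Fix $n$ and assume \eqref{gauge}, that is,
\begin{equation}\label{Dg}
D_xg=[g,\Lambda]+u_xg-g\,u_{1x}.
\end{equation}
By Lemma \ref{lem}, $g$ depends only on $x,u,q$. Write $g=\exp(\sum\phi_ie_i^++\dots)$, where the dots stand for root vectors of greater height. The Cartan component of \eqref{gauge} gives
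$$
u^i_{1x}=u^i_x+\phi_i(x,u,q).
$$
The coefficient of $u^i_x$ in \eqref{Dg} gives $\partial g/\partial u^i=[h_i,g]$. Hence
$$
g=e^u\gamma(x,q)e^{-u},\qquad \phi_i=e^{\alpha_i(u)}\varphi_i(x,q).
$$
Put $R_i=\varphi_i\,\partial/\partial q^i$. The remaining part of \eqref{Dg} reads
$$
\gamma_x+\sum_ie^{\alpha_i(u)}\big(R_i\gamma+\varphi_i\gamma h_i-[\gamma,e_i^-]\big)=0 .
$$
The functions $1,e^{\alpha_1(u)},\dots,e^{\alpha_N(u)}$ are linearly independent. So $\gamma$ and the $\varphi_i$ do not depend on $x$, and $\beta(q)=\gamma(q)e^q$ satisfies
\begin{equation}\label{beta}
R_i\beta=-e_i^-\beta+e^{\alpha_i(q)}\beta e_i^- .
\end{equation}

The map $q\mapsto\beta(q)\mathcal N_-$ into $\mathcal G/\mathcal N_-$ is an immersion, because $\beta$ lies in the opposite Borel subgroup and has Cartan part $e^q$. By \eqref{beta}, this map carries $R_i$ to the vector field of the left action of $-e_i^-$. Therefore the fields $R_i$ satisfy the Serre relations $(\mathrm{ad}\,R_i)^{1-a_{ji}}R_j=0$. Applying them to $q^j$ we get
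\begin{equation}\label{serre}
R_i^{\,1-a_{ji}}\varphi_j=0,\qquad i\ne j .
\end{equation}

Next choose $d_i>0$ with $d_ia_{ij}=d_ja_{ji}$. The polynomial $\sum_id_i\big(u^i_{xx}-\frac12u^i_x\alpha_i(u_x)\big)$ is a $y$-integral of \eqref{toda}, so it is an $n$-integral. This means that
$$
\sum_{i,j}e^{\alpha_i(u)+\alpha_j(u)}\,d_i\Big(R_j\varphi_i-\frac12a_{ij}\varphi_i\varphi_j\Big)=0 .
$$
Let $S=\{i:\varphi_i\not\equiv0\}$, and for $i,j\in S$ put $\theta_{ij}=\partial\ln\varphi_i/\partial q^j$. Separating the exponentials, we obtain
\begin{equation}\label{killing}
d_i\theta_{ij}+d_j\theta_{ji}=d_ia_{ij}.
\end{equation}
In particular, $\theta_{ii}=1$.

For $i,j,k\in S$ the quantity $d_i\,\partial\theta_{ij}/\partial q^k$ is symmetric in $j,k$. By \eqref{killing} it is skew-symmetric in $i,j$. Hence it vanishes. For distinct $i,j\in S$, relation \eqref{serre} now becomes
$$
\theta_{ji}(\theta_{ji}+1)\cdots(\theta_{ji}-a_{ji})=0 .
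$$

If $i$ and $j$ are not joined in the diagram, this gives $\theta_{ij}=\theta_{ji}=0$. If they are joined, one of $a_{ij},a_{ji}$ equals $-1$, say $a_{ji}=-1$. Then $\theta_{ji}$ is $0$ or $a_{ji}$. Equation \eqref{killing} can be written as $\theta_{ij}/a_{ij}+\theta_{ji}/a_{ji}=1$. So
$$
(\theta_{ij},\theta_{ji})=(a_{ij},0)\qquad\mbox{or}\qquad(\theta_{ij},\theta_{ji})=(0,a_{ji}).
$$
Orient the edge as $j\to i$ in the first case and as $i\to j$ in the second. Integration gives
$$
\varphi_i=C_i\exp\Big(q^i+\sum_{j\to i}a_{ij}q^j\Big),\qquad i\in S,
$$
where $C_i$ depends only on the $q^j$ with $j\notin S$. Thus the system has the form \eqref{todalist}.

\end{document}
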